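\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tn}{\theta_{\varnothing}}

\begin{document}

\title{Consumer Privacy and Serial Monopoly:\\ A Short Proof of Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bhaskar and Roketskiy show that when a consumer buys privately from two successive monopolists, the equilibrium outcome is essentially unique. We give a short, self-contained proof under their assumptions, treating substitutes and complements together. Three deviations by the second seller determine the allocation and its distribution, with no separate analysis of gaps or atoms and no optimal control. We also prove their existence theorem, which needs a second-order condition. An example shows that it is false without one.
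\end{abstract}

\section{Introduction}

Why would identical consumers buy different amounts of the same good? If they do, what determines how many buy each amount? \citet{BR}, henceforth BR, answer these questions for a consumer who meets two monopolists in turn. Her first purchase changes her demand for the second, and the second seller does not see it. In equilibrium the first purchase is random, so the second seller faces a screening problem. BR's main finding is that the outcome is essentially unique: all equilibria have the same distribution of purchases, which is given by an explicit formula.

The difficulty is that nothing is known in advance about this distribution. BR narrow it down in eight lemmas. They establish differentiability of the indirect utility, locate each end of the support, and exclude gaps and atoms, using the control-theoretic results of \citet{Hellwig} on screening with arbitrary type distributions. The formula then comes from a first-order condition for the density.

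Our proof uses two elementary lemmas and three deviations. First, the second seller could offer the menu that keeps the consumer just indifferent among first purchases. This confines the outcome to a known curve. Next, he could sell slightly more to all consumers beyond a cutoff, or slightly less. The two resulting inequalities force an identity between measures, and that identity is the differential equation for the distribution. The existence of a density, the absence of gaps and atoms, and full support all follow from it. We use no result from BR or from the screening literature without proof.

Theorem~\ref{t:unique} is BR's uniqueness theorem, with no added hypothesis. Their accompanying existence theorem cannot be proved as stated, because the counterexample in Section~\ref{sec:example} satisfies all their assumptions. We show that their strategy profile is an equilibrium whenever the game has one at all, and that it has one under the second-order condition that their verification uses implicitly.\footnote{All comparisons and corrections refer to the April 2019 text. A revised version appeared in 2021, and we have not been able to examine its assumptions or proofs.}

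Section~\ref{sec:lit} credits earlier work, and Section~\ref{sec:model} describes the model. Section~\ref{sec:private} contains the results and the whole proof of uniqueness. The appendix verifies existence and treats random menus.

\section{Related literature}\label{sec:lit}

The model, the candidate equilibrium and the formula for its distribution are BR's. So is the observation that the first seller and the consumer maximize their joint payoff. Random hidden investment appears earlier in \citet{Gul} and, followed by a screening contract, in \citet{Gonzalez}.

Our tools are standard. The expression for profit net of information rents goes back to \citet{MussaRosen} and \citet{GL}; see \citet{MS} for the envelope argument. The tariff in Lemma~\ref{l:screen} is the conjugate construction of \citet{Rochet}. The proportional discount that breaks ties is used, among others, by \citet{MP}. Varying a function by a constant beyond a cutoff is a classical way to obtain an Euler equation in integral form, and \citet{NS} also replace optimal control by elementary arguments in screening. Our contribution is to use these variations to solve for the unknown type distribution once the allocation is known. This makes BR's regularity analysis unnecessary.

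\section{The model}\label{sec:model}

A consumer buys $x\ge0$ from seller 1 and then $y\ge0$ from seller 2. Her payoff is $u(x,y)$ less her payments, and both sellers have unit cost $k$. The function $u$ is strictly increasing, strictly concave and twice continuously differentiable. One of the following holds:\footnote{BR call these cases strictly supermodular and strictly submodular, and use them in this derivative form.}
\begin{itemize}
\item[\textbf{A1}:] $u_{12}>0$ everywhere (complements).
\item[\textbf{A2}:] $u_{12}<0$ everywhere (substitutes).
\end{itemize}
The efficient pair $(x^*,y^*)$ solves $u_1=u_2=k$, and $x^o$ solves $u_1(x^o,0)=k$. Like BR, we take these solutions to exist and assume
\begin{itemize}
\item[\textbf{A3}:] $u_2(x^o,0)>k$.
\end{itemize}

The sellers post nonnegative, lower semicontinuous tariffs $p(x)$ and $q(y)$, and buying nothing is free. As in BR's singleton and interval menus, a bundle may be left off the menu, in which case its price is infinite. Seller 2 observes neither $p$ nor $x$, and the consumer sees $q$ only after choosing $x$.

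In equilibrium each seller maximizes expected profit and the consumer chooses optimally after every offer. A deviation by seller 1 does not change the menu she expects from seller 2. It is understood that her choice problems have solutions and that equilibrium payoffs are finite. Seller 1 and the consumer may randomize in any way. Seller 2 posts a single menu, as in BR's analysis; Proposition~\ref{p:random} lets him randomize too. We write $\pi_1,\pi_2$ for expected profits, $V$ for the consumer's payoff, and $W$ for the sum of the three.

\subsection{Observable consumption}

Suppose, as a benchmark, that seller 2 sees $x$. He then takes all the gains from his trade and leaves the consumer $u(x,0)$. Seller 1 therefore sells $x^o$. With
\[
\Sigma:=u(x^o,0)-kx^o,
\]
the payoffs are $V^o=u(0,0)$, $\pi_1^o=\Sigma-u(0,0)$ and $\pi_2^o=\max_y\{u(x^o,y)-u(x^o,0)-ky\}$.

\section{Private transactions}\label{sec:private}

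\subsection{The candidate outcome}

A change of variable merges the two cases. Define the consumer's \emph{type} as $\theta=x-x^o$ under A1 and $\theta=x^o-x$ under A2. Let $\theta^*$ be the type of $x^*$, and $\tn$ the type of $x=0$. Measure total surplus by
\[
v(\theta,y):=u(x,y)-kx-ky-\Sigma .
\]
In both cases $v$ is strictly concave, $v_{12}>0$, $v(0,0)=v_1(0,0)=0$, and $v$ has its unique maximum at $(\theta^*,y^*)$. A3 gives $y^*>0$. Hence $v_1(0,y^*)>0$, and so $\theta^*>0$.

For $\theta\in[0,\theta^*]$ we have $v_1(\theta,0)\le0\le v_1(\theta,y^*)$. Thus the equation
\begin{equation}\label{e:curve}
v_1(\theta,\hat y(\theta))=0
\end{equation}
defines a function $\hat y$ that increases strictly from $0$ to $y^*$. It is continuously differentiable by the implicit function theorem. Put
\[
m(\theta):=v_2(\theta,\hat y(\theta)),\qquad c(\theta):=v_{12}(\theta,\hat y(\theta))>0 .
\]
Then $m(\theta^*)=0$. For $\theta<\theta^*$ we have $m(\theta)>0$, since concavity and \eqref{e:curve} give $0<v(\theta^*,y^*)-v(\theta,\hat y(\theta))\le m(\theta)(y^*-\hat y(\theta))$. Define
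\[
H(\theta):=\exp\left[-\int_0^\theta\frac{c(s)}{m(s)}\,ds\right],\qquad 0\le\theta<\theta^*.
\]
Since $m$ is Lipschitz and vanishes at $\theta^*$, $H$ tends to zero there. So $H$ is the survival function of a distribution on $[0,\theta^*]$ with positive density $Hc/m$.

Let $F$ be the corresponding distribution function of $x$, and write $\hat y(x)$ for the value of $\hat y$ at the type of $x$. Between $x^o$ and $x^*$,
\[
\exp\left[-\int_{x^o}^{x}\frac{u_{12}(s,\hat y(s))}{u_2(s,\hat y(s))-k}\,ds\right]
=\begin{cases}1-F(x)&\text{under A1,}\\ F(x)&\text{under A2,}\end{cases}
\]
which is BR's formula. The candidate prices in the second period are
\begin{equation}\label{e:price}
q(\hat y(x))=u(x,\hat y(x))-kx-\Sigma .
\end{equation}
Writing $t(y):=q(y)-ky$ for seller 2's \emph{markup}, \eqref{e:price} says that $t(\hat y(\theta))=v(\theta,\hat y(\theta))$.

\subsection{Equilibrium characterization}

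Given seller 2's menu, let $U(\theta):=\max_y\{v(\theta,y)-t(y)\}$. A consumer who buys $x$ and continues optimally gets $\Sigma+U(\theta)-[p(x)-kx]$. Let $\Theta$ and $Y$ denote her type and her second purchase, viewed as random variables.

\begin{lemma}\label{l:joint}
In any equilibrium, $(\Theta,Y)$ almost surely maximizes $v(\theta,y)-t(y)$. The maximum value $M$ is nonnegative, and
\[
\pi_1=M-U(\tn),\qquad V=\Sigma+U(\tn),\qquad \pi_2=\E\,v(\Theta,Y)-M .
\]
\end{lemma}

\begin{proof}
The consumer can reject seller 1's offer, so his markup on her purchase is at most $U(\Theta)-U(\tn)$. On the other hand, he can offer nothing, or sell the single bundle of type $\theta$ at any nonnegative markup below $U(\theta)-U(\tn)$. Therefore
\[
\sup U-U(\tn)\le\pi_1\le\E\,U(\Theta)-U(\tn).
\]
It follows that $U(\Theta)=M:=\sup U$ almost surely, and the three formulas follow. Finally, $M\ge v(0,0)-t(0)=0$.
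\end{proof}

We next describe the deviations open to seller 2. A \emph{schedule} is a nondecreasing function $z:[0,\theta^*]\to\mathbb{R}_+$, extended by $0$ to types below $0$ and by $z(\theta^*)$ to types above $\theta^*$. Given the distribution of $\Theta$, put
\[
R_z(\theta):=\int_0^\theta v_1(s,z(s))\,ds,\qquad
\Pi(z):=\E\big[v(\Theta,z(\Theta))-R_z(\Theta)\big].
\]
The expression in brackets is zero for negative types and constant above $\theta^*$, so it is bounded. If $\Theta\in[0,\theta^*]$ almost surely and $G(s):=\Pr(\Theta>s)$, Fubini's theorem gives
\begin{equation}\label{e:profit}
\Pi(z)=\E\,v(\Theta,z(\Theta))-\int_0^{\theta^*}G(s)\,v_1(s,z(s))\,ds .
\end{equation}

\begin{lemma}\label{l:screen}
For each schedule $z$ there is a menu from which every type $\theta$ optimally buys $z(\theta)$, at the markup $v(\theta,z(\theta))-R_z(\theta)$. In any equilibrium, $\pi_2\ge\Pi(z)$.
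\end{lemma}

\begin{proof}
Offer each $y\in[0,z(\theta^*)]$ at the markup $\tau(y):=\sup_s\{v(s,y)-R_z(s)\}$. The expression in braces has derivative $v_1(s,y)-v_1(s,z(s))$ almost everywhere, and this has the sign of $y-z(s)$. Hence the supremum is attained at $s=\theta$ when $y=z(\theta)$, and at $s=0$ when $y=0$. So $\tau(0)=0$, and
\[
v(\theta,y)-\tau(y)\le R_z(\theta),\quad\text{with equality at }y=z(\theta).
\]
The price $ky+\tau(y)$ is a supremum of continuous increasing functions, so it is lower semicontinuous and nonnegative. This proves the first claim.

To deal with ties, let seller 2 charge the markup $(1-\eta)\tau$, where $0<\eta<1$. If type $\theta$ now picks $y$, she weakly prefers $y$ to $z(\theta)$ under $(1-\eta)\tau$, and $z(\theta)$ to $y$ under $\tau$. Adding the two inequalities gives $\tau(y)\ge\tau(z(\theta))$. The deviation thus earns at least $(1-\eta)\Pi(z)$. Let $\eta\to0$.
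\end{proof}

BR verify seller 2's incentives through the first-order condition of a pointwise maximization. This step requires that the stationary point be a maximum:
\begin{itemize}
\item[\textbf{A4}:] For each $\theta\in[0,\theta^*)$, $\hat y(\theta)$ maximizes $v(\theta,y)-\dfrac{m(\theta)}{c(\theta)}\,v_1(\theta,y)$ over $y\ge0$.
\end{itemize}
The derivative in $y$ is $v_{12}\cdot(v_2/v_{12}-m/c)$. So A4 holds, with a unique maximizer, if $(u_2-k)/|u_{12}|$ is strictly decreasing in $y$ wherever it is positive. This is so, for instance, if $u_{12}$ is constant in that region. We assume A4 only where we say so.

\begin{theorem}\label{t:exist}
Consider the following profile.
\begin{enumerate}
\item Seller 1 charges $k$ per unit and an entry fee, equal to $\Sigma-u(0,0)$ under A1 and to $u(x^*,y^*)-kx^*-u(0,y^*)$ under A2.\footnote{BR state the second fee for both cases, and write \eqref{e:price} using the upper end of the support in place of $x^o$. Those expressions are the right ones under A2. Under A1, Theorem~\ref{t:unique} forces the ones given here.}
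\item Seller 2 offers the bundles in $[0,y^*]$ at the prices \eqref{e:price}.
\item The consumer draws $x$ from $F$ and then buys $\hat y(x)$.
\end{enumerate}
This is an equilibrium if and only if $\hat y$ maximizes $\Pi$ when $G=H$. In particular, it is an equilibrium under A4.
\end{theorem}

\begin{proof}
See Appendix~\ref{a:exist}.
\end{proof}

\subsection{Uniqueness of the outcome}

\begin{theorem}\label{t:unique}
In every equilibrium:
\begin{enumerate}
\item[(a)] first-period consumption has distribution $F$, whose support is the interval between $x^o$ and $x^*$;
\item[(b)] the consumer almost surely buys $\hat y(x)$ after $x$, and every bundle in $[0,y^*]$ is offered at the price \eqref{e:price};
\item[(c)] $\pi_1+V=\Sigma$.
\end{enumerate}
Under A1 we also have $V=u(0,0)$, so all equilibria have the same outcome. Under A2 their outcomes can differ only in the division of $\Sigma$.
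\end{theorem}

\begin{proof}
\emph{Step 1: the allocation.} By Lemma~\ref{l:joint}, $\Theta$ maximizes the strictly concave function $v(\cdot,Y)$. If $Y\le y^*$, then \eqref{e:curve} shows that $\Theta\in[0,\theta^*]$ and $Y=\hat y(\Theta)$. If $Y>y^*$, then $v_1(\theta^*,Y)>0$, so $\Theta\ge\theta^*$.

Apply Lemma~\ref{l:screen} to the schedule $\hat y$. By \eqref{e:curve}, $R_{\hat y}=0$ on $[0,\theta^*]$. So types in this interval pay the markup $v(\theta,\hat y(\theta))$, and higher types pay $v(\theta^*,y^*)=\max v$. Therefore
\begin{equation}\label{e:chain}
\E\,v(\Theta,Y)-M=\pi_2\ \ge\ \Pi(\hat y)\ \ge\ \E\,v(\Theta,Y),
\end{equation}
and the last inequality is strict if $\Pr(Y>y^*)>0$. Since $M\ge0$, we conclude that $M=0$, that $\Theta\in[0,\theta^*]$ and $Y=\hat y(\Theta)$ almost surely, and that $\pi_2=\Pi(\hat y)$. By Lemma~\ref{l:screen}, $\hat y$ maximizes $\Pi$.

\medskip
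\emph{Step 2: the distribution.} Fix $a\in[0,\theta^*]$ and $\varepsilon>0$. Consider two schedules that agree with $\hat y$ below $a$ and, for $\theta\ge a$, equal
\[
z^+(\theta)=\hat y(\theta)+\varepsilon,\qquad z^-(\theta)=\max\{\hat y(\theta)-\varepsilon,\ \hat y(a)\}.
\]
As $\varepsilon\to0$, the quotients $(z^+-\hat y)/\varepsilon$ and $(\hat y-z^-)/\varepsilon$ stay in $[0,1]$. They converge pointwise to the indicators of $\{\theta\ge a\}$ and $\{\theta>a\}$, respectively. Neither schedule improves on $\hat y$, so \eqref{e:profit} and bounded convergence give
\[
\E\big[m(\Theta)\mathbf 1_{\{\Theta\ge a\}}\big]\ \le\ \int_a^{\theta^*}G(s)c(s)\,ds\ \le\ \E\big[m(\Theta)\mathbf 1_{\{\Theta>a\}}\big].
\]
Because $m\ge0$, the left side is at least the right side, and both inequalities are equalities. This holds for every $a$, so
\[
m(\theta)\Pr(\Theta\in d\theta)=G(\theta)c(\theta)\,d\theta
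\]
as measures on $[0,\theta^*]$. On $[0,\theta^*)$ we may divide by $m$, which yields $G(\theta)=1-\int_0^\theta Gc/m$. The only solution of this linear equation is $G=H$. This proves (a).

\medskip
\emph{Step 3: prices and payoffs.} Since $M=0$, we have $t(y)\ge v(\theta,y)$ for all $\theta$ and $y$, with equality at $(\Theta,\hat y(\Theta))$ almost surely. By (a), $t(\hat y(\theta))=v(\theta,\hat y(\theta))$ for a dense set of $\theta\in[0,\theta^*]$. Lower semicontinuity extends this to the whole interval, proving (b). Lemma~\ref{l:joint} gives (c). Under A1 we have $\tn\le0$, so
\[
v(\tn,y)-v(\tn,0)\le v(0,y)-v(0,0)\le t(y)\quad\text{for all }y.
\]
Thus $U(\tn)=v(\tn,0)$, that is, $V=u(0,0)$.
\end{proof}

\begin{remark}
If any equilibrium exists, Steps 1 and 2 show that $\hat y$ maximizes $\Pi$ when $G=H$. The profile in Theorem~\ref{t:exist} is therefore an equilibrium whenever the game has one.
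\end{remark}

The next result goes beyond the equilibria that BR analyze.

\begin{proposition}\label{p:random}
If A4 holds with unique maximizers, Theorem~\ref{t:unique} remains true when seller 2 may randomize, with (b) holding for almost every menu.
\end{proposition}

\begin{proof}
See Appendix~\ref{a:random}.
\end{proof}

\subsection{Effects of privacy on payoffs}

BR's comparison with the benchmark follows quickly. Let $\tilde V$ be the consumer's payoff in the profile of Theorem~\ref{t:exist}.

\begin{theorem}\label{t:welfare}
In every equilibrium, $\pi_1+V=\pi_1^o+V^o$ and $W-W^o=\pi_2-\pi_2^o>0$. Under A1, $V=V^o$.\footnote{BR's statement has a strict inequality here, but their proof also obtains equality.} Under A2, $V\ge\tilde V>V^o$, and hence $\pi_1<\pi_1^o$.
\end{theorem}

\begin{proof}
The equalities follow from Theorem~\ref{t:unique}. We have $\pi_2^o=v(0,y^o)$, where $y^o$ maximizes $v(0,\cdot)$, and $y^o<y^*$ because $v_2(0,y^*)<0$. Apply Lemma~\ref{l:screen} to the schedule that equals $y^o$ on $[0,a)$ and $y^*$ on $[a,\theta^*]$:
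\[
\pi_2\ge\pi_2^o+H(a)\,[v(a,y^*)-v(a,y^o)].
\]
The last term is positive for $a<\theta^*$ close to $\theta^*$.

Under A2, $\tn\ge\theta^*$. By (b), this type can buy $y^*$ at the markup $v(\theta^*,y^*)$, so $V\ge\Sigma+v(\tn,y^*)-v(\theta^*,y^*)=\Sigma+R_{\hat y}(\tn)=\tilde V$. Finally,
\[
\tilde V-V^o=R_{\hat y}(\tn)-v(\tn,0)=\int_0^{\tn}[v_1(s,\hat y(s))-v_1(s,0)]\,ds>0.\qedhere
\]
\end{proof}

\subsection{An example}\label{sec:example}

We now show that existence can fail under BR's assumptions, in either case. Let $k=2$, $\sigma\in\{1,-1\}$, and
\[
u(x,y)=2x+y+60\ln(20+y)-\sqrt{1+(x-50-\sigma y)^2}.
\]
This function is smooth. It is strictly concave, being a linear function plus strictly concave functions of $y$ and of $x-\sigma y$. The derivative of $\sqrt{1+s^2}$ lies in $(-1,1)$, so $u_1>0$ and $u_2>60/(20+y)$. The sign of $u_{12}$ is $\sigma$. Direct calculation gives $x^o=50$ and
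\[
\hat y(\theta)=\theta,\qquad c(\theta)=1,\qquad m(\theta)=\frac{60}{20+\theta}-1\le2,\qquad \theta^*=y^*=40 .
\]
A3 holds because $m(0)=2$.

In the candidate outcome, $H(\theta)\le e^{-\theta/2}$, so $\E\,\Theta\le2$. Type $\theta$ pays the markup $v(\theta,\theta)=\int_0^\theta m\le2\theta$. Seller 2 therefore earns at most $4$. But every consumer values the bundle $y=10$ at more than $60\ln(3/2)>24.3$. By offering this bundle alone at the price $24.3$, he earns $4.3$. So the candidate is not an equilibrium outcome, even if random menus are allowed. By Theorem~\ref{t:unique}, there is no equilibrium in which seller 2 posts a single menu.

\section{Concluding remarks}

In an ordinary screening problem, the type distribution is given and the seller's first-order conditions determine the allocation. Here the first period determines the allocation, and the same conditions determine the distribution. Since the allocation is strictly increasing, it can be moved in both directions beyond any cutoff, and this is all that uniqueness requires. Existence depends in addition on a second-order condition. We leave open what equilibria with random menus look like when that condition fails.

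\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{t:exist}}\label{a:exist}

Seller 2's menu is the one that Lemma~\ref{l:screen} constructs for $z=\hat y$. Hence buying $\hat y(\theta)$ is optimal, he earns $\Pi(\hat y)$, and $U=R_{\hat y}$. This function is zero on $[0,\theta^*]$. It equals $v(\theta,0)<0$ below that interval and $v(\theta,y^*)-v(\theta^*,y^*)<0$ above it. In both cases the entry fee is $-U(\tn)$. The consumer is thus willing to enter and to draw $x$ from $F$. Seller 1 earns $\sup U-U(\tn)$, which no offer can exceed. After a deviation, let the consumer choose her smallest optimal bundle.

It remains to check seller 2. If $\Pi(z)>\Pi(\hat y)$ for some schedule, Lemma~\ref{l:screen} shows that the profile is not an equilibrium. Conversely, take any menu, with indirect utility $U$ and choices $z(\theta)$ on $[0,\theta^*]$. Adding the optimality conditions of two types and using $v_{12}>0$ shows that $z$ is nondecreasing, so it is a schedule.

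On $[0,\theta^*]$, $U$ is the maximum of the functions $v(\cdot,z(s))-t(z(s))$, $s\in[0,\theta^*]$. These share a Lipschitz constant, so $U$ is Lipschitz. The function $U-v(\cdot,z(\theta))$ is minimized at $\theta$, so $U'(\theta)=v_1(\theta,z(\theta))$ almost everywhere. Thus
\begin{equation}\label{e:env}
U(\theta)=U(0)+R_z(\theta),\qquad U(0)\ge0 .
\end{equation}
The menu therefore earns at most $\Pi(z)$, which proves the equivalence. Finally, with $G=H$, \eqref{e:profit} reads
\[
\Pi(z)=\int_0^{\theta^*}\left[v(\theta,z(\theta))-\frac{m(\theta)}{c(\theta)}\,v_1(\theta,z(\theta))\right]\frac{H(\theta)c(\theta)}{m(\theta)}\,d\theta .
\]
Under A4, $\hat y$ maximizes the integrand pointwise. \qed

\subsection{Proof of Proposition~\ref{p:random}}\label{a:random}

Let $U_t$ be the indirect utility under the realized menu $t$, which is independent of $\Theta$, and let $U$ be its expectation. The proof of Lemma~\ref{l:joint} still gives $U(\Theta)=M=\sup U\ge0$ and the three payoff formulas. Lemma~\ref{l:screen} is unaffected.

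Any type can copy the purchases of another. So for almost every realization $\theta$ and all $s>\theta$,
\[
\E[v(s,Y)-v(\theta,Y)\mid\Theta=\theta]\le U(s)-U(\theta)\le0 .
\]
The integrand is at least $v(s,0)-v(\theta,0)$. Taking $s=0$ rules out $\theta<0$. For $0\le\theta<\theta^*$, divide by $s-\theta$ and let $s\downarrow\theta$. Fatou's lemma gives $\E[v_1(\theta,Y)\mid\Theta=\theta]\le0$. By A4 and \eqref{e:curve},
\[
\E[v(\theta,Y)\mid\Theta=\theta]\le v(\theta,\hat y(\theta)),
\]
strictly unless $Y=\hat y(\theta)$ almost surely. For $\theta\ge\theta^*$ we have $v(\theta,Y)\le v(\theta^*,y^*)$, strictly unless $(\theta,Y)=(\theta^*,y^*)$. Hence \eqref{e:chain} holds and yields all the conclusions of Step 1. Step 2 is unchanged.

For almost every menu, then, $\hat y(\theta)$ is optimal for almost every $\theta\in[0,\theta^*]$. By \eqref{e:env} and \eqref{e:curve}, $U_t$ is a nonnegative constant on $[0,\theta^*]$. Its expectation is $M=0$, so the constant is zero for almost every menu. Step 3 uses $t(y)\ge v(\theta,y)$ only for $\theta\in[0,\theta^*]$, and so it applies to each such menu. \qed

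\end{document}
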